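\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem*{overview}{Overview}

\newcommand{\co}{\colon\thinspace}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\RP}{\mathbb{RP}^2}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\UW}{UW}

\begin{document}

\title{1-Uryson width and retractions of covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alpert, Banerjee and Papasoglu proved two inequalities between the 1-Uryson width of a space and that of its universal cover. A compact Riemannian surface $\Sigma$ satisfies
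$$\UW_1(\Sigma)\leq \UW_1(\tS),$$
and a compact Riemannian polyhedron $X$ with virtually cyclic fundamental group satisfies
$$\UW_1(X)\leq 6\cdot\UW_1(\tX).$$
We give short proofs of both, with the same hypotheses and constants. For a surface with boundary, the main step is a 1-Lipschitz retraction of the universal cover onto a fundamental domain, which replaces the inductive surgery on separators in the original proof.
\end{abstract}
\maketitle

\section{Introduction}

Uryson width measures how far a metric space is from being low-dimensional. The \emph{1-Uryson width} $\UW_1(X)$ is the infimum of the numbers $D$ for which $X$ has a continuous map to a graph with all fibers of diameter at most $D$. Alpert, Banerjee and Papasoglu~\cite{ABP}, following~\cite{ABG}, ask whether the width of a compact space is at most a universal constant times the width of its universal cover. As far as we know, this is open in general.

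The question goes back to work on positive scalar curvature. Gromov and Lawson~\cite[Corollary 10.11]{GL} bounded the width by estimating the components of distance spheres, and Katz~\cite{Katz} extended their method to finite and infinite cyclic fundamental groups. Balitskiy and Berdnikov~\cite{BB} used the same components to pass from local to global width bounds. More recently, Berdnikov and Isley~\cite{BI} studied how the widths of manifolds and of their universal covers change under surgery.

We reprove the two inequalities of~\cite{ABP}. The third theorem of that paper, a reduction of the general question to low dimensions, is not treated here.

\begin{thmintro}[\cite{ABP}]\label{thm:cyclic}
Every compact Riemannian polyhedron $X$ with virtually cyclic fundamental group satisfies $\UW_1(X)\leq 6\cdot\UW_1(\tX)$.
\end{thmintro}

\begin{thmintro}[\cite{ABP}]\label{thm:surface}
Every compact Riemannian surface $\Sigma$, orientable or not, and with or without boundary, satisfies $\UW_1(\Sigma)\leq\UW_1(\tS)$.
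\end{thmintro}

Our proof of Theorem~\ref{thm:cyclic} keeps the three geodesics and the distance estimate of~\cite{ABP}. It replaces their induction on polygons by a single extremal choice, and it needs neither a commutator computation nor a separate argument for finite groups.

The larger simplification is in Theorem~\ref{thm:surface}. The proof in~\cite{ABP} cuts $\Sigma$ along shortest arcs, one at a time. After each cut it inserts a long strip, redraws a separating graph there, and compares the components of the old and new graphs, and of their complements, case by case. We keep the idea of cutting along short curves and altering the map near them. However, we make all the cuts at once, and the alteration is the straight-line contraction in the target tree. When $\Sigma$ has boundary, each new fiber lies in the image of an old fiber under one 1-Lipschitz map, and this is the entire diameter estimate.

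Some of the tools have precedents. Shortest homology bases are standard; see for example~\cite{EW}. Extending a map over a collar by a null-homotopy is used in~\cite[Section 3]{BI}, where it costs an additive error in the width. Stretching the image of a point along a segment of a tree, without enlarging the fibers, is a metric analogue of an argument for tree-decompositions in~\cite{BD}; level sets of a distance function take the place of the paths given there by Menger's theorem.

\begin{overview}
Section~\ref{s:cyclic} contains a lemma on trees and the proof of Theorem~\ref{thm:cyclic}. Section~\ref{s:surface} proves Theorem~\ref{thm:surface}, first for surfaces with boundary and then for closed ones. No result of~\cite{ABP} is used.
\end{overview}

\section{Virtually cyclic fundamental groups}\label{s:cyclic}

We begin with conventions for both theorems. Spaces are connected and carry their path metrics, all denoted by $d$. The covering projection $q\co\tX\to X$ is 1-Lipschitz. We may assume that $\UW_1(\tX)$ is finite, and we fix $D>\UW_1(\tX)$. Lifting a map to the universal cover of its target graph can only shrink its fibers, so there is a map to a tree
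\begin{equation}\label{e:f}
f\co\tX\to T\qquad\text{with}\qquad \diam f^{-1}(y)\leq D\quad\text{for all }y\in T.
\end{equation}
We write $[y,y']$ for a segment of $T$, and call any nonempty compact connected subset of $T$ a \emph{subtree}. A subtree contains the segment between any two of its points.

The following observation is familiar from the theory of chordal graphs; compare~\cite{Gavril}.

\begin{lemma}\label{l:tree}
\begin{enumerate}
\item If a loop in $\tX$ is divided into $n\geq3$ paths, then some fiber of $f$ meets three cyclically consecutive ones.
\item A family of pairwise intersecting subtrees of $T$ has a common point.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a root $o\in T$. Given subtrees $S_1,\dots,S_n$, let $t_j$ be the point of $S_j$ nearest to $o$, and choose $i$ with $t_i$ farthest from $o$. If $p\in S_i\cap S_j$, then $o,t_j,t_i,p$ lie in this order on $[o,p]$, so $t_i\in S_j$. Thus $t_i$ belongs to every $S_j$ that meets $S_i$. Applied to the images of the $n$ paths, this gives (1). It also gives (2) for finite families, and hence for all families by compactness.
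\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Fix $x_0\in X$ and $\delta>0$, and put $h=d(x_0,\cdot)$. The components of the sets $\{|h-k\delta|<\delta\}$, $k\in\mathbb Z$, form an open cover of $X$ of multiplicity at most two. A partition of unity maps $X$ to the nerve, which is a graph, with each fiber inside a member of the cover. So it is enough to show that $d(a_1,a_3)\leq 6D+8\delta$ whenever $a_1,a_3$ lie in one such component $U$.

Join $a_1$ to $a_3$ by a path in $U$, and choose $a_2$ on it equidistant from $a_1$ and $a_3$. Then $d(a_1,a_3)\leq 2d(a_i,a_j)$ for all $i\neq j$. Call this path the \emph{rim}, and call shortest paths $s_i$ from $x_0$ to $a_i$ the \emph{spokes}. Together they define a map to $X$ from an abstract graph whose fundamental group is free of rank two. This group does not embed in $\pi_1(X)$, so some nontrivial cyclically reduced closed edge path lifts to a loop in $\tX$.

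Such an edge path repeats the pattern spoke, part of the rim, spoke, and it never uses the same spoke twice in a row. Hence any three consecutive pieces are two different spokes and a part of the rim. Apply Lemma~\ref{l:tree}(1) and project the resulting fiber to $X$. We obtain $i\neq j$ and points $p_i\in s_i$, $p_j\in s_j$, $z\in U$ at mutual distances at most $D$. Now
\[
d(p_i,a_i)=h(a_i)-h(p_i)\leq 2\delta+h(z)-h(p_i)\leq 2\delta+D,
\]
and likewise for $j$. Therefore $d(a_i,a_j)\leq 3D+4\delta$, as required.
\end{proof}

\section{Compact surfaces}\label{s:surface}

In this section $X=\Sigma$, and $f\co\tS\to T$ is as in~\eqref{e:f}. We will restrict $f$ to a fundamental domain and make it constant on each side, so that the sides can be glued back together. The first lemma records the cost of doing so.

By \emph{cuts} we mean finitely many disjoint smooth curves in $\Sigma$, each a properly embedded arc or a simple closed curve. Suppose that $P\subset\tS$ is a copy of $\Sigma$ cut open along them, so that $q|_P$ is the gluing map. The components of the preimage of the cuts in $P$ are the \emph{sides} of $P$.

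\begin{lemma}\label{l:glue}
Choose a point $c_\sigma\in T$ for each side $\sigma$ of $P$, and for $y\in T$ put
\[
F_y=\bigl(P\cap f^{-1}(y)\bigr)\cup\bigcup_\sigma\{x\in\sigma : y\in[f(x),c_\sigma]\}.
\]
Then $\UW_1(\Sigma)\leq\sup_y\diam q(F_y)$.
\end{lemma}

\begin{proof}
Attach a collar $\sigma\times[0,2]$ to each side along $\sigma\times\{0\}$, and glue the outer edges $\sigma\times\{2\}$ in the way that $q$ glues the sides. The result $\Sigma'$ is $\Sigma$ with each cut thickened to a band. Let $\pi\co\Sigma'\to\Sigma$ collapse the bands back to the cuts.

Enlarge $T$ to a graph $\Gamma$ by adding one vertex for each cut, and joining it by a new edge to $c_\sigma$ for each side $\sigma$ over that cut. Extend $f|_P$ to $g\co\Sigma'\to\Gamma$ as follows. For $x\in\sigma$, let $g(x,t)$ run at constant speed along $[f(x),c_\sigma]$ for $0\leq t\leq1$, and along the new edge of $\sigma$ for $1\leq t\leq2$. If $y\in T$, then $\pi(g^{-1}(y))=q(F_y)$. Otherwise $\pi(g^{-1}(y))$ is a cut $q(\sigma)$, and this lies in $q(F_{c_\sigma})$.

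Squeezing the bands into thin tubular neighborhoods of the cuts gives a homeomorphism $\phi\co\Sigma'\to\Sigma$ within any prescribed distance $\eps$ of $\pi$. The fibers of $g\circ\phi^{-1}$ have diameter at most $\sup_y\diam q(F_y)+2\eps$.
\end{proof}

We first treat surfaces with boundary. Here the cuts will be arcs. Each side $\sigma$ then separates the simply connected surface $\tS$, and we write $H_\sigma$ for the closure of the part that does not contain the interior of $P$.

\begin{proposition}[Retraction onto a side]\label{p:boundary}
If $\del\Sigma\neq\emptyset$, then there are arcs cutting $\Sigma$ into a disk $P\subset\tS$ with the following property. For each side $\sigma$ there are a 1-Lipschitz retraction $r_\sigma\co H_\sigma\to\sigma$ and a point $c_\sigma\in T$ such that
\[
[f(x),c_\sigma]\subset f\bigl(r_\sigma^{-1}(x)\bigr)\qquad\text{for all }x\in\sigma.
\]
\end{proposition}

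\begin{proof}[Proof of Theorem~\ref{thm:surface} when $\del\Sigma\neq\emptyset$]
Define $r\co\tS\to P$ to be the identity on $P$ and $r_\sigma$ on $H_\sigma$. It is 1-Lipschitz, because a shortest path between two of these pieces passes through the sides that separate them. The proposition says that $F_y\subset r(f^{-1}(y))$ for all $y$. Hence $\diam q(F_y)\leq D$, and Lemma~\ref{l:glue} gives $\UW_1(\Sigma)\leq D$.
\end{proof}

The proof of the proposition uses two lemmas. The first is the classical Phragm\'en--Brouwer property of the disk.

\begin{lemma}\label{l:PB}
Let $A_0,A_1$ be disjoint closed subsets of a disk $Q$. If two points are joined in $Q$ by a path missing $A_0$ and by a path missing $A_1$, then they are joined by a path missing both.
\end{lemma}

\begin{proof}
The open sets $Q\setminus A_0$ and $Q\setminus A_1$ cover $Q$, and $H_1(Q)=0$. By Mayer--Vietoris, $H_0(Q\setminus(A_0\cup A_1))$ injects into $H_0(Q\setminus A_0)\oplus H_0(Q\setminus A_1)$.
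\end{proof}

The second lemma supplies the cuts. An \emph{$L$-chain} is a finite sequence of points of $\del\tS$ in which consecutive points are at distance less than $L$.

\begin{lemma}\label{l:cuts}
If $\del\Sigma\neq\emptyset$, then there are arcs cutting $\Sigma$ into a single disk such that, for each lift of one of them, no $L$-chain joins the ends of the lift, where $L$ is its length.
\end{lemma}

\begin{proof}
Call a path with both ends on $\del\Sigma$ a \emph{chord}. The classes of chords generate $H_1(\Sigma,\del\Sigma;\mathbb Z_2)$. Choose chords $\gamma_1,\dots,\gamma_n$ of least total length whose classes form a basis. They exist by the Arzel\`a--Ascoli theorem, since uniformly close chords are homologous. Then
\begin{equation}\label{e:min}
[\gamma_i]\text{ is not a sum of classes of chords that are each shorter than }\gamma_i,
\end{equation}
because one of the summands could replace $\gamma_i$ in the basis. This gives the assertion about chains: shortest paths between consecutive points of a chain would form a path homotopic to the lift, and their projections would contradict~\eqref{e:min}.

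By~\eqref{e:min}, each $\gamma_i$ meets $\del\Sigma$ only at its ends and is a geodesic orthogonal to $\del\Sigma$. By uniqueness of geodesics, any intersection or self-intersection of these curves is a transverse crossing in the interior. Suppose there is one. Of the four pieces that lead from the crossing to $\del\Sigma$, let $\beta$ be a shortest, and let $\gamma_i$ be the strand that supplies the two pieces transverse to $\beta$. Joining $\beta$ to each of these two pieces gives two chords whose classes add up to $[\gamma_i]$. Neither is longer than $\gamma_i$, and both can be shortened at the corner. This contradicts~\eqref{e:min}, so the $\gamma_i$ are disjoint embedded arcs.

They do not separate $\Sigma$, since the boundary of a complementary region would give a relation among their classes. Each cut raises the Euler characteristic by one, and $n=1-\chi(\Sigma)$ by Lefschetz duality. So the cut surface is connected with Euler characteristic one and nonempty boundary. It is therefore a disk.
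\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:boundary}]
The lifts of the arcs from Lemma~\ref{l:cuts} divide $\tS$ into disks, which we call \emph{tiles}. Each lift separates $\tS$, so the adjacency graph of the tiles is a tree. Each lift is also a shortest path, as otherwise its two ends would form a forbidden chain. It follows that any two points in a connected union of tiles are joined by a shortest path inside that union: an excursion leaves and returns through the same lift, and can be replaced by a subarc of it.

Let $P$ be a tile and let $\sigma\co[0,L]\to\tS$ be a side of $P$, parametrized by arc length. Let $Q$ be the union of the tiles of $H_\sigma$ that are at most $N$ steps from $P$. This is a disk bounded by $\sigma$ and an arc $\alpha$ from $\sigma(0)$ to $\sigma(L)$; see Figure~\ref{f:Q}. The arc $\alpha$ alternates between pieces of $\del\tS$, whose union we call $E$, and lifts of cuts, which we call \emph{remote arcs}. Take $N$ so large that the remote arcs are at distance greater than $D$ from $\sigma$. Then their images under $f$ miss $f(\sigma)$.

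\begin{figure}[htp]
\begin{center}
\begin{tikzpicture}[scale=.8]
\draw[gray,very thick] (0,0)--(0,2);
\draw[very thick] (0,0) to[bend left=15] (4.5,-1.2);
\draw[dashed] (4.5,-1.2)--(5.2,-.8);
\draw[very thick] (5.2,-.8) to[bend left=50] (6.5,.6);
\draw[dashed] (6.5,.6)--(6.5,1.4);
\draw[very thick] (6.5,1.4) to[bend left=50] (5.2,2.8);
\draw[dashed] (5.2,2.8)--(4.5,3.2);
\draw[very thick] (4.5,3.2) to[bend left=15] (0,2);
\fill (0,0) circle (2pt) node[left]{$\sigma(0)$};
\fill (0,2) circle (2pt) node[left]{$\sigma(L)$};
\fill (0,1) circle (2pt) node[left]{$x$};
\fill (6.5,.6) circle (2pt) node[right]{$w$};
\node at (3,1) {$Q$};
\node at (2.2,-.8) {$E_0$};
\node at (6.1,-.2) {$E_0$};
\node at (2.2,2.8) {$E_1$};
\node at (6.1,2.2) {$E_1$};
\end{tikzpicture}
\caption{The disk $Q$ behind the gray side $\sigma$. Remote arcs are dashed.}\label{f:Q}
\end{center}
\end{figure}

\smallskip
\emph{The retraction.} Call a point of $E$ \emph{reachable} if an $L$-chain in $E$ joins it to $\sigma(0)$. The reachable points form a union of components of $E$, and $\sigma(L)$ is not one of them. So the last reachable point $w$ along $\alpha$ is an end of a remote arc. Let $E_0$ be the part of $E$ up to and including $w$, and let $E_1$ be the rest.

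We claim that $d(E_0,E_1)\geq L$. Suppose that $d(e_0,e_1)<L$ with $e_0\in E_0$ and $e_1\in E_1$. Join $e_0$ to $e_1$ by a shortest path in $Q$, and do the same for the consecutive points of an $L$-chain in $E$ from $\sigma(0)$ to $w$. Since $\sigma(0),e_0,w,e_1$ lie in this order on $\del Q$, the two resulting paths meet. The meeting point is at distance less than $L/2$ from a point of the chain, and at distance less than $L/2$ from $e_0$ or $e_1$. In either case $e_1$ is reachable, contrary to the choice of $w$.

The function $u=\min\{L,d(\cdot,E_0)\}$ is therefore 1-Lipschitz, equal to $0$ on $E_0$, and equal to $L$ on $E_1$. It rises from $0$ to $L$ along $\sigma$, which forces $u(\sigma(s))=s$. So $r_\sigma=\sigma\circ u$ is a 1-Lipschitz retraction of $H_\sigma$ onto $\sigma$.

\smallskip
\emph{The point $c_\sigma$.} Let $c_\sigma$ be the point of the subtree $f(\sigma)$ nearest to $f(w)$. Take $x=\sigma(s)$ and $y\in[f(x),c_\sigma]$, and put $A=Q\cap f^{-1}(y)$. We must show that $u$ takes the value $s$ on $A$. Since $y\in f(\sigma)$, the set $A$ misses the remote arcs. Since $y\in[f(x),f(w)]$, it meets every path in $Q$ from $x$ to $w$.

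If $u\neq s$ on $A$, then $A$ is the disjoint union of the closed sets $A\cap\{u<s\}$ and $A\cap\{u>s\}$. Consider the two arcs of $\del Q$ from $x$ to $w$. Off the remote arcs, $u\leq s$ on the one through $\sigma(0)$, and $u\geq s$ on the one through $\sigma(L)$. So each of the two closed sets is missed by one of these arcs. Lemma~\ref{l:PB} gives a path from $x$ to $w$ missing $A$, a contradiction.
\end{proof}

We turn to closed surfaces. For the sphere there is nothing to prove. If $\chi(\Sigma)\leq0$, then $\tS$ is bi-Lipschitz to the Euclidean or hyperbolic plane. There, opposite quarters of a circle of radius $R$ are at distance at least $R$. By Lemma~\ref{l:tree}(1), some fiber of $f$ meets two opposite quarters, which is impossible for large $R$. So $\UW_1(\tS)$ is infinite in this case.

This leaves $\Sigma=\RP$. Write $x\mapsto-x$ for the deck involution. As in~\cite{ABP}, we cut along a shortest noncontractible loop, which is a simple closed geodesic. Let $L$ be its length, so that $d(x,-x)\geq L$ for all $x\in\tS$. Its preimage $\sigma$ is a circle of length $2L$ dividing $\tS$ into two disks $P$ and $H$, and $P$ is a copy of the cut surface with $\sigma$ as its only side. There is no retraction of $H$ onto $\sigma$, but the following substitute is enough.

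\begin{proposition}[The projective plane]\label{p:RP2}
For each $\eps>0$ there is a point $c\in T$ with the following property. Whenever $x\in\sigma$ and $y\in[f(x),c]$, some $b\in f^{-1}(y)$ satisfies
\[
d(q(p),q(x))\leq d(p,b)+\eps\qquad\text{for all }p\in P.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:surface} when $\Sigma=\RP$]
Divide $\sigma$ into four arcs of length $L/2$. Opposite arcs are antipodal, so they are at distance at least $L-L/2$. Lemma~\ref{l:tree}(1) gives $L/2\leq D$, and hence $\diam q(\sigma)\leq D$.

Now take $c_\sigma=c$ and consider two points of $F_y$. If both lie on $\sigma$, or both lie in $f^{-1}(y)$, their projections are at distance at most $D$. Otherwise one is a point $p\in P\cap f^{-1}(y)$ and the other is a point $x$ as in the proposition, and the distance is at most $D+\eps$. Lemma~\ref{l:glue} gives $\UW_1(\Sigma)\leq D+\eps$.
\end{proof}

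\begin{proof}[Proof of Proposition~\ref{p:RP2}]
For $x\in\sigma$, let $m$ and $-m$ be the midpoints of the two halves of $\sigma$ from $x$ to $-x$. Since $d(m,-m)\geq L$, the closed balls of radius $L/2-\eps$ about $m$ and $-m$ are disjoint, and each half misses the ball about the midpoint of the other. By Lemma~\ref{l:PB}, there is a path $C_x$ in $H$ from $x$ to $-x$ that misses both balls.

Two antipodal pairs on $\sigma$ either coincide or separate each other, so any two of the paths $C_x$ meet. By Lemma~\ref{l:tree}(2), the subtrees $f(C_x)$ have a common point $c$. Thus every $y\in[f(x),c]$ equals $f(b)$ for some $b\in C_x$.

Given $p\in P$, let $z$ be a point where a shortest path from $p$ to $b$ meets $\sigma$, and let $t$ be the distance along $\sigma$ from $z$ to $\{x,-x\}$. Then $z$ is within $L/2-t$ of $m$ or $-m$, so $d(z,b)\geq t-\eps$. Therefore
\[
d(q(p),q(x))\leq d(p,z)+t\leq d(p,z)+d(z,b)+\eps=d(p,b)+\eps.\qedhere
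\]
\end{proof}

\begin{thebibliography}{ABG21}

\bibitem[ABG21]{ABG}
H.~Alpert, A.~Balitskiy, and L.~Guth, \emph{Macroscopic scalar curvature and codimension 2 width}, arXiv:2112.04594.

\bibitem[ABP25]{ABP}
H.~Alpert, A.~Banerjee, and P.~Papasoglu, \emph{1-Uryson width and covers}, arXiv:2505.21126.

\bibitem[BB21]{BB}
A.~Balitskiy and A.~Berdnikov, \emph{Local-to-global Urysohn width estimates}, arXiv:2008.07718.

\bibitem[BD02]{BD}
P.~Bellenbaum and R.~Diestel, \emph{Two short proofs concerning tree-decompositions}, Combin. Probab. Comput. \textbf{11} (2002), 541--547.

\bibitem[BI26]{BI}
A.~Berdnikov and B.~Isley, \emph{Urysohn width and surgeries}, arXiv:2602.15565.

\bibitem[EW05]{EW}
J.~Erickson and K.~Whittlesey, \emph{Greedy optimal homotopy and homology generators}, Proc. 16th ACM--SIAM Symposium on Discrete Algorithms, 2005, 1038--1046.

\bibitem[Gav74]{Gavril}
F.~Gavril, \emph{The intersection graphs of subtrees in trees are exactly the chordal graphs}, J. Combin. Theory Ser. B \textbf{16} (1974), 47--56.

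\bibitem[GL83]{GL}
M.~Gromov and H.~B. Lawson, Jr., \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{58} (1983), 83--196.

\bibitem[Kat88]{Katz}
M.~Katz, \emph{The first diameter of 3-manifolds of positive scalar curvature}, Proc. Amer. Math. Soc. \textbf{104} (1988), 591--595.

\end{thebibliography}

\end{document}
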